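# NEAR-IDEAL MODEL SELECTION BY THE LASSO: A SHORT PROOF WITHOUT RANDOM SIGNS

Claude

*Autonomous unpublished manuscript*

We consider estimating the mean of $y=X\beta+z$ when the $n\times p$ design may have many more columns than rows. Candès and Plan proved that, if the columns are not too correlated and $\beta$ has a random support and random signs, the lasso comes within a logarithmic factor of the error attainable with an oracle. The known proofs rest on a spectral estimate for random submatrices, obtained from decoupling and a matrix concentration inequality.

We give a short, self-contained proof that needs no such estimate. It inverts no matrix and constructs no dual certificate. Apart from a Gaussian tail bound, its probabilistic content is one scalar exponential moment. The resulting theorem is also stronger: the error constant and the failure probability are smaller, and the signs of $\beta$ may be arbitrary.

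## 1. Introduction.

Suppose we observe

$$y=f+z,\qquad z\sim\mathcal N(0,\sigma^2\,\mathrm{Id}),\tag{1.1}$$

and wish to estimate $f\in\mathbb R^n$ by a combination of the columns of an $n\times p$ matrix $X$, with $p\ge2$. In the linear model, $f=X\beta$. A lasso estimate $\hat\beta$ is any solution of

$$\min_{b\in\mathbb R^p}\ \tfrac12\|y-Xb\|_{\ell_2}^2+\lambda\sigma\|b\|_{\ell_1},\qquad\lambda=2\sqrt{2\log p}.\tag{1.2}$$

If we knew that $f$ lay in the span of $S$ given columns, least squares would have mean squared error at most $S\sigma^2$. The main theorem of Candès and Plan [1, Theorem 1.2] says that, for most sparse $\beta$, the lasso loses only a factor of order $\log p$ by not knowing them. The purpose of this paper is to give a simpler proof of that theorem.

1.1. *The coherence property.* The columns $X_1,\dots,X_p$ have unit norm throughout. We write $\|X\|$ for the operator norm and $\mu(X)=\max_{i\ne j}|\langle X_i,X_j\rangle|$ for the coherence.

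DEFINITION 1.1. Put $\alpha=1/72$. The pair $(X,S)$ is *admissible* if

$$\mu(X)\le\frac{\alpha}{\log p}\qquad\text{and}\qquad S\le\frac{\alpha^2\,p}{\|X\|^2\log p}.\tag{1.3}$$

These are the hypotheses of [1], with the numerical constants there set to $A_0=1/72$ and $c_0=1/5184$. Nothing is lost by this choice. The argument in [1, Section 3.3] requires $30A_0+13\sqrt{2c_0}\le1/4$, which forces $A_0\le1/120$ and $c_0\le1/5408$.

1.2. *Sparse model selection.* In the generic $S$-sparse model of [1], the support of $\beta$ is uniformly distributed and its signs are independent and symmetric. We need only the first assumption.

THEOREM 1.2. *Let $(X,S)$ be admissible and let $f=X\beta$, where the support of $\beta$ is a uniformly random set of size $S$. The nonzero entries of $\beta$ are arbitrary. Then*

$$\|X\beta-X\hat\beta\|_{\ell_2}^2\le29\cdot(2\log p)\cdot S\cdot\sigma^2\tag{1.4}$$

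*with probability at least*

$$1-2p^{-2}-p^{-5/4}(2\pi\log p)^{-1/2}.\tag{1.5}$$

This contains [1, Theorem 1.2], where the constant is $8(1+\sqrt2)^2\approx46.6$ and the probability is $1-6p^{-2\log2}-p^{-1}(2\pi\log p)^{-1/2}$.

1.3. *General model selection.* The mean need not be exactly sparse. Let $P[T]$ denote the orthogonal projection onto the span of the columns indexed by $T$. The statement we actually prove is the following.

THEOREM 1.3. *Let $(X,S)$ be admissible and let $I$ be a uniformly random subset of $\{1,\dots,p\}$ of size $S$. With probability at least (1.5), the following holds for all $f\in\mathbb R^n$ at once: every lasso estimate computed from $y=f+z$ obeys*

$$\|f-X\hat\beta\|_{\ell_2}^2\le\min_{T\subset I}\Big[\|f-P[T]f\|_{\ell_2}^2+28\,(2\log p)\,|T|\,\sigma^2\Big]+\frac{S\sigma^2}{162}.\tag{1.6}$$

The *ideal risk* is the smallest mean squared error of a projection estimate,

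$$R(f)=\min_{J\subset\{1,\dots,p\}}\ \|f-P[J]f\|_{\ell_2}^2+|J|\sigma^2,$$

and a minimizer $I_0$ is called an *ideal model*.

COROLLARY 1.4. *Let $(X,S)$ be admissible, and let $f$ be random with an ideal model $I_0$ that is uniformly distributed among the sets of size $S$. Then, with probability at least (1.5),*

$$\|f-X\hat\beta\|_{\ell_2}^2\le\frac{163}{162}\min_{T\subset I_0}\Big[\|f-P[T]f\|_{\ell_2}^2+28\,(2\log p)\,|T|\,\sigma^2\Big]\le57\,(\log p)\,R(f).\tag{1.7}$$

This corresponds to [1, Theorem 1.4], again with smaller constants and no assumption on signs. Section 3.2 explains a difference in the range of the minimum.

1.4. *Organization of the paper.* Section 2 contains all the proofs and relies on no result from the papers cited. Section 3 compares the argument with earlier ones and credits its ingredients.

## 2. Proofs.

By rescaling, we may take $\sigma=1$. We write $h_T$ for the restriction of a vector to $T$ and $X_T$ for the corresponding column submatrix, and we set

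$$L=\log p,\qquad H=X^*X-\mathrm{Id}.$$

Thus $\lambda^2=8L$.

2.1. *Preliminaries.* The matrix $H$ has zero diagonal. Its entries obey

$$|H_{jm}|\le\frac\alpha L,\qquad\sum_{j=1}^pH_{jm}^2\le\|X^*X_m\|_{\ell_2}^2\le\|X\|^2.\tag{2.1}$$

Since zero is a subgradient of the objective (1.2) at $\hat\beta$, we have

$$X^*(y-X\hat\beta)=\lambda s,\qquad\|s\|_{\ell_\infty}\le1,\qquad s_i\hat\beta_i=|\hat\beta_i|\ \text{ for all }i.\tag{2.2}$$

Finally, each $\langle X_i,z\rangle$ is standard normal. The union bound and the inequality $\mathbb P(|\mathcal N(0,1)|>u)\le2e^{-u^2/2}/(u\sqrt{2\pi})$ give

$$\mathbb P\big(\|X^*z\|_{\ell_\infty}>\tfrac34\lambda\big)\le\frac{2p\cdot p^{-9/4}}{\sqrt{2\pi}\cdot\frac32\sqrt{2L}}\le p^{-5/4}(2\pi L)^{-1/2}.\tag{2.3}$$

2.2. *Proof of Theorem 1.3.* We show that (1.6) follows from two deterministic conditions, neither of which involves $f$.

- *Noise condition.* $\|X^*z\|_{\ell_\infty}\le\frac34\lambda$.
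- *Fair share condition.* For every $h\in\mathbb R^p$,

$$\|(Hh)_I\|_{\ell_1}\le\frac Sp\,\|Hh\|_{\ell_1}+8\alpha\|h\|_{\ell_1}.\tag{2.4}$$

The second says that $I$ carries little more than its proportional share of the $\ell_1$ mass of $Hh$. Section 2.3 shows that it fails with probability at most $2p^{-2}$. Together with (2.3), this accounts for (1.5).

Assume both conditions, and fix $f$ and $T\subset I$. From $h=X^*Xh-Hh$ we get

$$\|h_T\|_{\ell_1}\le\|X_T^*Xh\|_{\ell_1}+\|(Hh)_I\|_{\ell_1},\qquad\|Hh\|_{\ell_1}\le\sqrt p\,\|X\|\,\|Xh\|_{\ell_2}+\|h\|_{\ell_1}.$$

By (1.3), $S\|X\|/\sqrt p\le\alpha\sqrt{S/L}$. Since $\|X\|\ge1$, we also have $S/p\le\alpha^2/L\le\alpha$. As $9\alpha=1/8$, condition (2.4) therefore gives

$$\|h_T\|_{\ell_1}-\tfrac18\|h\|_{\ell_1}\le\|X_T^*Xh\|_{\ell_1}+\alpha\sqrt{S/L}\,\|Xh\|_{\ell_2}\qquad\text{for all }h.\tag{2.5}$$

Now choose $b$ supported in $T$ with $Xb=P[T]f$, and put

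$$h=\hat\beta-b,\qquad r=X\hat\beta-f.$$

By (2.2), $X^*r=X^*z-\lambda s$, so $\|X^*r\|_{\ell_\infty}\le\frac74\lambda$. The vector $Xh-r=f-P[T]f$ is orthogonal to the columns of $X_T$. Hence

$$\|X_T^*Xh\|_{\ell_1}=\|X_T^*r\|_{\ell_1}\le\tfrac74\lambda|T|.\tag{2.6}$$

Outside $T$ we have $h_i=\hat\beta_i$, so $\langle s,h\rangle\ge\|h\|_{\ell_1}-2\|h_T\|_{\ell_1}$. Using the noise condition, and then (2.5) and (2.6), we obtain

$$\begin{aligned}\langle r,Xh\rangle=\langle X^*z-\lambda s,\,h\rangle&\le2\lambda\big(\|h_T\|_{\ell_1}-\tfrac18\|h\|_{\ell_1}\big)\\&\le\tfrac72\lambda^2|T|+2\alpha\lambda\sqrt{S/L}\,\|Xh\|_{\ell_2}.\end{aligned}$$

Expanding $\|Xh-r\|_{\ell_2}^2=\|f-P[T]f\|_{\ell_2}^2$ now yields

$$\begin{aligned}\|r\|_{\ell_2}^2-\|f-P[T]f\|_{\ell_2}^2&=2\langle r,Xh\rangle-\|Xh\|_{\ell_2}^2\\&\le7\lambda^2|T|+4\alpha\lambda\sqrt{S/L}\,\|Xh\|_{\ell_2}-\|Xh\|_{\ell_2}^2\\&\le7\lambda^2|T|+4\alpha^2\lambda^2S/L.\end{aligned}$$

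The last line equals $28(2L)|T|+S/162$, which proves (1.6).

2.3. *Norms of random restrictions.* It remains to verify the fair share condition.

LEMMA 2.1. *If $(X,S)$ is admissible and $I$ is a uniformly random set of size $S$, then (2.4) holds for all $h$ with probability at least $1-2p^{-2}$.*

PROOF. All maxima over $h$ below are taken over the unit ball of $\ell_1$. Put $t=L/\alpha$ and

$$Z=\max_h\Big[\|(Hh)_I\|_{\ell_1}-\frac Sp\|Hh\|_{\ell_1}\Big].$$

It suffices to prove $\mathbb E\,e^{tZ/2}\le2p^2$, since Markov's inequality then gives $\mathbb P(Z>8\alpha)\le2p^2e^{-4L}=2p^{-2}$.

*Step 1: Symmetrize.* Let $i_1,\dots,i_S,i_1',\dots,i_S'$ be independent and uniform on $\{1,\dots,p\}$. Construct $I$ by adding uniformly chosen new indices to $\{i_1,\dots,i_S\}$ until it has $S$ elements, independently of the primed indices. The construction is invariant under permutations of $\{1,\dots,p\}$. So $I$ is uniformly distributed and, given $I$, each $i_k$ is uniform on $I$. For each $h$, the bracket in the definition of $Z$ therefore equals

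$$\mathbb E\Big[\sum_{k=1}^S\big(|(Hh)_{i_k}|-|(Hh)_{i_k'}|\big)\Bigm|I\Big].$$

Let $\varepsilon_1,\dots,\varepsilon_S$ be symmetric signs, independent of each other and of the indices. Apply Jensen's inequality, and then exchange $i_k$ with $i_k'$ whenever $\varepsilon_k=-1$, which preserves the law of the indices. This gives

$$\begin{aligned}\mathbb E\,e^{tZ/2}&\le\mathbb E\max_h\exp\Big(\frac t2\sum_k\varepsilon_k\big(|(Hh)_{i_k}|-|(Hh)_{i_k'}|\big)\Big)\\&\le\mathbb E\max_h\exp\Big(t\sum_k\varepsilon_k|(Hh)_{i_k}|\Big).\end{aligned}\tag{2.7}$$

The second line uses $e^{(a+a')/2}\le\frac12(e^a+e^{a'})$; the two resulting maxima have the same law.

*Step 2: Drop the absolute values.* For continuous functions $a$ and $u$ of $h$, write $M(u)=\max_he^{a(h)+u(h)}$. Then $M(|u|)$ equals the larger of $M(u)$ and $M(-u)$, while $M(-|u|)$ is at most the smaller. Hence

$$M(|u|)+M(-|u|)\le M(u)+M(-u).$$

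Condition on everything except $\varepsilon_k$, take $u(h)=t(Hh)_{i_k}$, and let $a$ be the sum of the other terms in the exponent. The inequality says that removing the $k$th absolute value in the last line of (2.7) cannot decrease the expectation. Doing so for $k=1,\dots,S$ leaves a linear function of $h$, whose maximum on the $\ell_1$ ball is its largest coefficient in absolute value. Thus

$$\mathbb E\,e^{tZ/2}\le\mathbb E\max_{1\le m\le p}\exp\Big(t\,\Big|\sum_k\varepsilon_kH_{i_km}\Big|\Big).$$

*Step 3: Compute.* Bound the maximum by a sum and use $e^{|x|}\le e^x+e^{-x}$. By (2.1), $|tH_{jm}|\le1$, and $\cosh x\le1+x^2$ when $|x|\le1$. Independence, (2.1) and (1.3) then give

$$\mathbb E\,e^{tZ/2}\le2\sum_{m=1}^p\Big(\frac1p\sum_{j=1}^p\cosh(tH_{jm})\Big)^S\le2p\exp\Big(\frac{t^2S\|X\|^2}{p}\Big)\le2p\,e^{L}=2p^2.\qquad\square$$

2.4. *Proofs of Theorem 1.2 and Corollary 1.4.* For Theorem 1.2, take $T=I=\operatorname{supp}(\beta)$ in (1.6). The bias term vanishes, and $1/162\le2L$.

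For Corollary 1.4, take $I=I_0$. For every $T$,

$$S\le R(f)\le\|f-P[T]f\|_{\ell_2}^2+|T|.$$

So the last term of (1.6) is at most $1/162$ times the bracket, which gives the first inequality in (1.7). The second follows on choosing $T=I_0$. $\square$

## 3. Discussion.

3.1. *Connection with other works.* The proof in [1] requires a bound on $\|(X_I^*X_I)^{-1}\|$ and a complementary size condition on $X_{I^c}^*X_I(X_I^*X_I)^{-1}$. The former comes from a theorem of Tropp [14], proved by decoupling and the noncommutative Khintchine inequality. The latter also requires column norm estimates and concentration over the signs and the noise.

The simplest earlier route we know keeps this structure and replaces Tropp's theorem with that of Chrétien and Darses [3]. Their proof uses Poissonization, a tail decoupling inequality based on a fourth moment bound for Rademacher chaos, and three applications of the matrix Chernoff inequality. Extensions to other sampling models, by Ruetz and Schnass [11] and by Schnass [12], also combine decoupling with matrix concentration.

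Two papers are close to ours in seeking a null space property on most supports. Chrétien and Ho [4] derive one from a coherence assumption by way of singular value estimates. Chen, Zhang, Ji, Dong and Liu [2] bound the largest $\ell_1$ mass that a null vector can place on a random support, and so obtain noiseless recovery with arbitrary signs. Their design consists of random rows of a bounded unitary matrix, and their tools include Gaussian comparison and convex concentration.

The individual devices in Section 2 are classical.

- The comparison of sampling with and without replacement is due to Hoeffding [6].
- Symmetrization is standard, and Step 2 is the absolute value case of the contraction principle of Ledoux and Talagrand [9, Theorem 4.12].
- This way of sampling $\ell_1$ norms goes back at least to Talagrand [13]; see also [5, 10].
- The decomposition $h=X^*Xh-Hh$ underlies the usual coherence arguments and the conditions of Juditsky and Nemirovski [7].
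- Inequality (2.5) is a variant of the compatibility condition [16]. The passage from (2.2) to an oracle inequality with leading constant one follows [8, 15].
- The use of an $\ell_\infty$ bound as in (2.6) appears in [1], where it is credited to Tao.

3.2. *Our contribution.* What we add is the observation that the theorem follows from the $\ell_1$ sampling inequality (2.4) for the hollow Gram matrix $H$. A spectral estimate requires a maximum over the Euclidean sphere. The maximum in (2.4) is over the $\ell_1$ ball, and after Step 2 only its $2p$ vertices matter. This is why a scalar computation suffices. Lemma 2.1 replaces both the invertibility condition and the complementary size condition of [1].

We have not found the removal of the random signs in the literature for general fixed designs obeying (1.3). It extends to the noiseless problem. If $Xh=0$, then (2.5) gives $\|h_I\|_{\ell_1}\le\frac18\|h\|_{\ell_1}$. This is the null space property, so $\ell_1$ minimization recovers every vector supported in $I$. The randomness of the support cannot be removed, as the example in [1, Section 2.1] shows.

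We close with the scope of the results. Theorem 1.2 of [1] is proved here in full. Theorem 1.4 of [1] is displayed with a minimum over all subsets of $\{1,\dots,p\}$, but the argument in [1, Section 3.4] ends with the bound at the single set $I_0$:

$$\|f-X\hat\beta\|_{\ell_2}^2\le(1+\sqrt2)\Big[\|f-P[I_0]f\|_{\ell_2}^2+(12+10\sqrt2)(2\log p)\,|I_0|\,\sigma^2\Big].$$

Corollary 1.4 improves this bound and extends it to all subsets of $I_0$. Theorem 1.3 also gives the unrestricted minimum when the uniformly distributed set is a minimizer of the bracket just displayed. We do not claim the unrestricted minimum otherwise. Exact support recovery [1, Theorem 1.3] is a separate result, which we do not treat.
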